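\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\Z}{\mathbf{Z}}

\title{Equitable colorings of degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kostochka and Nakprasit conjectured that every $d$-degenerate graph with maximum
degree at most~$\Delta$ is equitably $k$-colorable if $k\ge\frac{\Delta+d+1}{2}$.
We prove this for all sufficiently large graphs whenever $k\ge d+2$. We also prove
it for graphs of every order if $d=2$ and $k\ge6$, or if $k\ge6d+1$. In particular,
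the bound $\frac{\Delta+3}{2}$, known for $K_4$-minor-free graphs, holds for all
but finitely many $2$-degenerate graphs. The main tool is a Borsuk--Ulam argument
run along a degeneracy ordering.
\end{abstract}

\maketitle

\section{Introduction}
A proper coloring is \emph{equitable} if the sizes of any two color classes differ
by at most one. The central result on such colorings answers a question of
Erd\H{o}s~\cite{HaSz70}.
\begin{theorem}[Hajnal--Szemer\'edi, 1970]\label{thm:hs}
A graph with maximum degree less than~$k$ is equitably $k$-colorable.
\end{theorem}
For sparse graphs, about half as many colors should be enough. The following
precise statement was proposed by Kostochka and Nakprasit~\cite{KoNa03}.
\begin{conjecture}\label{conj:kn}
Let $2\le d\le\Delta$. Every $d$-degenerate graph with maximum degree at
most~$\Delta$ is equitably $k$-colorable for every $k\ge\frac{\Delta+d+1}{2}$.
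\end{conjecture}
The join of~$K_d$ with an independent set of size $\Delta-d+1$ shows that the bound
cannot be lowered. Kostochka and Nakprasit proved the conjecture for
$\Delta\ge27d$. In the special case $k=\Delta$, Liu and Zhang~\cite{LiZh24} reached
$\Delta\ge6.21d$. For $d=2$, the restriction on~$\Delta$ has been removed in an
important subclass~\cite{JoSe17}.
\begin{theorem}[de Joannis de Verclos--Sereni, 2017]\label{th:js}
A $K_4$-minor-free graph with maximum degree~$\Delta$ is equitably $k$-colorable
for every $k\ge\frac{\Delta+3}{2}$.
\end{theorem}
These authors ask whether the same is true of all $2$-degenerate graphs, for which
it was known when $\Delta\ge54$. Our main result is the following.
\begin{theorem}\label{thm:main}
Let $d\ge1$, let $G$ be a $d$-degenerate graph with maximum degree at most~$\Delta$
and let $k\ge\frac{\Delta+d+1}{2}$. Then $G$ is equitably $k$-colorable in each of
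the following cases:
\begin{enumerate}
\item[(i)] $k\ge d+2$ and $\abs{V(G)}\ge n_0(k)$, where $n_0(k)$ depends only on~$k$;
\item[(ii)] $d=2$ and $k\ge6$;
\item[(iii)] $k\ge6d+1$.
\end{enumerate}
\end{theorem}
By~(ii) and~(iii), Conjecture~\ref{conj:kn} holds if $d=2$ and $\Delta\ge8$, and
also if $\Delta\ge11d$. By~(i) and~(iii), for each~$d$ it has at most finitely many
counterexamples with $k\ge d+2$, an inequality that is automatic when
$\Delta\ge d+2$.

The only other value of~$k$ in the conjecture is $d+1$. Then $\Delta\le k$, and the
statement is a case of the open conjecture of Chen, Lih and Wu~\cite{CLW94} on
equitable $\Delta$-colorings. Large order cannot help there, since adding disjoint
copies of~$K_{d+1}$ does not affect equitable $(d+1)$-colorability. Chen, Lih and
Wu did prove that connected graphs of maximum degree~$3$ other than $K_4$
and~$K_{3,3}$ are equitably $3$-colorable. As equitable $k$-colorability is
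preserved by disjoint unions, their result and Theorem~\ref{thm:hs} settle the case
$d=2$, $k\le3$. We obtain the next statement.
\begin{corollary}
All but finitely many $2$-degenerate graphs~$G$ are equitably $k$-colorable for
every $k\ge\frac{\Delta(G)+3}{2}$. Any failure has $k\in\{4,5\}$.
\end{corollary}

Kostochka, Nakprasit and Pemmaraju~\cite{KNP05} showed that $k\ge16d$ colors
suffice for a $d$-degenerate graph with $n$ vertices and maximum degree at
most~$n/15$. Our arguments improve this as well: by part~(b) below, $16d$ can be
replaced by $6d+1$ and $n/15$ by~$n/4$.
\begin{theorem}\label{thm:order}
Let $d\ge1$ and let $G$ be a $d$-degenerate graph with $n$ vertices and maximum
degree~$\Delta$. Then $G$ is equitably $k$-colorable if
\begin{enumerate}
\item[(a)] $k\ge3d$ and $\Delta\le\lfloor n/k\rfloor+2$, or
\item[(b)] $k\ge6d+1$ and $\Delta\le(k-3d)\lfloor n/k\rfloor+2d$.
\end{enumerate}
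\end{theorem}
One of our tools is a partition theorem with no hypothesis on the maximum degree.
\begin{theorem}\label{thm:parts}
For every $m\ge1$, the vertices of a $d$-degenerate graph can be partitioned into
$m$ sets, of sizes differing by at most one, that induce
$\lceil d/m\rceil$-degenerate subgraphs.
\end{theorem}
The join of~$K_d$ with a large independent set shows that $\lceil d/m\rceil$ is
optimal. In particular $d$ induced forests suffice, where the best earlier bound we
know of is~$3^{d-1}$, due to Esperet, Lemoine and Maffray~\cite{ELM15}.

In contrast to~\cite{JoSe17}, we have no tree decomposition to work with. We build
continuous families of fractional colorings and find a balanced one by a
Borsuk--Ulam theorem, following the scheme familiar from necklace
splitting~\cite{Alo87,Mat03}. For large graphs we combine this with Valiant's depth
reduction~\cite{Val77} and an absorption argument. For graphs of arbitrary order we
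use the accessible color classes of Kierstead and Kostochka~\cite{KiKo08}. We also
borrow the strategy of deleting independent sets and splitting the rest into
forests, which Cranston and Mahmoud~\cite{CrMa25}, building on work of Pemmaraju,
applied to planar and outerplanar graphs.

We do not prove Conjecture~\ref{conj:kn} in full. What remains is the case $k=d+1$
and, for each~$d$, finitely many graphs with $d+2\le k\le6d$. Our value of~$n_0(k)$
is far too large for these to be checked by computer. For $d=2$ only
$k\in\{4,5\}$ is left; for these two values, small $K_4$-minor-free graphs are
covered by Theorem~\ref{th:js} but not by our results.

\section{The structure of degenerate graphs}
A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at
most~$d$ earlier neighbors, called its \emph{parents}. Such a graph always comes
with such an order. It is $(d+1)$-colorable, and if it has $n$ vertices then it has
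at most $dn$ edges. For $d=2$ and $n\ge2$ it has at most $2n-3$ edges.

Fix a prime~$p$. The group~$\Z_p$ acts on~$\mathbf{R}^{\Z_p}$ by shifting
coordinates. Let $\sigma\subset\mathbf{R}^{\Z_p}$ be the simplex of probability
vectors, and let $\supp x$ be the support of $x\in\sigma$. Let $X$ be the join of
$p$ copies of the discrete space~$\Z_p$. This is a $(p-2)$-connected simplicial
complex of dimension $p-1$, on which $\Z_p$ acts freely. A \emph{mesh} is an
iterated barycentric subdivision of~$X$. All maps defined on~$X$ are continuous,
and \emph{equivariant} means commuting with~$\Z_p$.

Dold's theorem~\cite{Dol83} (see also~\cite[Chapter~6]{Mat03}) says that there is no
equivariant map from a $(p-2)$-connected $\Z_p$-space to a free $\Z_p$-complex of
dimension at most $p-2$. The unit sphere of the hyperplane of
$\mathbf{R}^{\Z_p}$ on which the coordinates sum to zero is such a complex.
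Projecting and normalizing therefore gives the following.
\begin{lemma}\label{lem:dold}
Every equivariant map $X\to\mathbf{R}^{\Z_p}$ takes a value all of whose
coordinates are equal.
\end{lemma}

A \emph{labeling} of a mesh by a finite set~$U$ gives each mesh vertex~$w$ a
function $\lambda_w\colon U\to\Z_p$, in such a way that $\lambda_{gw}=\lambda_w+g$
for all $g\in\Z_p$. Since the action is free, we may choose~$\lambda_w$ arbitrarily
for one vertex of each orbit. All our rules for choosing~$\lambda_w$ are invariant
under~$\Z_p$, so they then hold at every mesh vertex.
\begin{lemma}\label{lem:skeleton}
For every labeling there are equivariant maps $f_u\colon X\to\sigma$, for $u\in U$,
such that for every simplex~$\rho$ of the mesh and every $\theta\in\rho$,
\[
\supp f_u(\theta)\subseteq\{\lambda_w(u): w\text{ is a vertex of }\rho\}
\quad\text{and}\quad
\sum_{u\in U}\bigl(\abs{\supp f_u(\theta)}-1\bigr)\le p-1.
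\]
\end{lemma}
\begin{proof}
Let $C(\rho)$ be the face of the polytope~$\sigma^U$ defined by the inclusions
above. If $\rho'$ is a face of~$\rho$, then $C(\rho')$ is a face of~$C(\rho)$. We
need an equivariant map that sends each~$\rho$ into the $(p-1)$-skeleton
of~$C(\rho)$, and we define it by induction on~$\dim\rho$. The $(p-1)$-skeleton of
a convex polytope is $(p-2)$-connected and $\dim\rho\le p-1$, so the map already
defined on the boundary of~$\rho$ extends to~$\rho$. We do this for one simplex of
each orbit, and define the map on the others by equivariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parts}]
Since $\lceil\lceil d/p\rceil/m'\rceil=\lceil d/(pm')\rceil$, and likewise for
floors, it is enough to treat the case where $m$ is a prime~$p$. Set
$c=\lceil d/p\rceil$. For longer and longer initial segments~$U$ of the order, we
construct equivariant maps $f_u\colon X\to\sigma$, for $u\in U$, such that for all
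$\theta\in X$:
\begin{enumerate}
\item $\sum_{u\in U}(\abs{\supp f_u(\theta)}-1)\le p-1$;
\item if $u\in U$ and $a\in\supp f_u(\theta)$, then at most $c$ parents~$u'$
of~$u$ satisfy $a\in\supp f_{u'}(\theta)$.
\end{enumerate}
Suppose that this is done for~$U$, and let $v$ be the next vertex. Take a mesh so
fine that every coordinate of every~$f_u$ varies by less than~$1/p$ on each
simplex. Let $w$ be a mesh vertex. For $u\in U$, let $\lambda_w(u)$ be a coordinate
in which $f_u(w)$ is at least~$1/p$. By~(1), the supports at~$w$ of the parents
of~$v$ have total size at most $d+p-1<p(c+1)$. So some element of~$\Z_p$ lies in at
most~$c$ of them, and we let $\lambda_w(v)$ be such an element.

Lemma~\ref{lem:skeleton} gives new maps~$f'_u$, for $u\in U\cup\{v\}$, that
satisfy~(1). If $\theta$ lies in a simplex~$\rho$, then by the choice of the mesh
$\supp f'_u(\theta)\subseteq\supp f_u(w)$ for every $u\in U$ and \emph{every}
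vertex~$w$ of~$\rho$. Thus (2) still holds for the vertices of~$U$. It holds
for~$v$ because each element of $\supp f'_v(\theta)$ is $\lambda_w(v)$ for some
vertex~$w$ of~$\rho$.

Once $U$ contains all $n$ vertices, Lemma~\ref{lem:dold} provides~$\theta$ such
that every coordinate of $\sum_u f_u(\theta)$ equals~$n/p$. By the integrality of
bipartite flows, each vertex~$u$ can be assigned to an element of
$\supp f_u(\theta)$ so that every element receives $\lfloor n/p\rfloor$ or
$\lceil n/p\rceil$ vertices. By~(2), each vertex has at most~$c$ parents in its own
part.
\end{proof}

The proof above needs spare room in the parts. We can do without it if we discard a
few vertices. Say that a graph has \emph{$D$ levels} if its vertex set is
partitioned into an ordered list of $D$ independent sets, possibly empty. The
parents of a vertex are then its neighbors in lower levels.
\begin{lemma}\label{lem:split}
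Let $p$ be a prime, let $c\ge1$, and let $H$ be a graph with $D$ levels in which
every vertex has fewer than $pc$ parents. Let $V_0\subseteq V(H)$, and suppose that
some vertices are given a \emph{leader}, which is a vertex of a lower level. Then
one can discard at most $(p-1)D$ vertices and divide the others into $p$ parts so
that:
\begin{enumerate}
\item each part contains at most $\abs{V_0}/p$ vertices of~$V_0$;
\item each remaining vertex has fewer than $c$ parents in its own part;
\item if $v$ has leader~$x$, and none of $v$, $x$ and the parents of~$v$ is
discarded, then the part of~$x$ contains either $v$ or at least $c$ parents of~$v$.
\end{enumerate}
\end{lemma}
\begin{proof}
We define equivariant maps $f_v\colon X\to\sigma$ one level at a time, never
changing those already defined. To treat a level~$U$, take a mesh so fine that every
coordinate of every earlier map varies by less than~$1/2$ on each simplex. At a mesh
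vertex~$w$, say that a vertex~$u$ of a lower level \emph{leans to} $a\in\Z_p$ if
coordinate~$a$ of~$f_u(w)$ exceeds~$1/2$. A vertex leans to at most one element.
For $v\in U$, call $a$ \emph{open} if fewer than $c$ parents of~$v$ lean to~$a$.
Some element is open. If $v$ has a leader that leans to an open element, let
$\lambda_w(v)$ be that element; otherwise let $\lambda_w(v)$ be any open element.
Lemma~\ref{lem:skeleton} now provides the maps~$f_v$ for $v\in U$.

By Lemma~\ref{lem:dold}, there is $\theta$ such that every coordinate of
$\sum_{v\in V_0}f_v(\theta)$ equals~$\abs{V_0}/p$. Put $v$ in part~$a$ if
$\supp f_v(\theta)=\{a\}$, and discard~$v$ if its support is larger. At most $p-1$
vertices of each level are discarded, and (1) holds.

Let $v$ be in part~$a$. Then $a=\lambda_w(v)$ for some vertex~$w$ of a simplex
containing~$\theta$ in the mesh used for the level of~$v$. At~$w$, every
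undiscarded vertex of a lower level leans to its own part. So (2) and~(3) follow
from the choice of~$\lambda_w(v)$.
\end{proof}

To keep the number of levels small we use Valiant's argument~\cite{Val77}.
\begin{lemma}\label{lem:depth}
Fix~$d$. From a $d$-degenerate graph with $n$ vertices one can delete $o(n)$
vertices and arrange the others in $o(n)$ levels, so that the earlier end of every
remaining edge lies in a lower level than the later end.
\end{lemma}
\begin{proof}
Number the vertices $0,\dots,n-1$ in order, using $L=\lceil\log_2n\rceil$ binary
digits, and let $t=\lceil\log_2L\rceil$. The \emph{type} of an edge is the most
significant position in which its ends differ. The $t$ rarest types account for at
most $tdn/L$ edges; delete one end of each. The level of a vertex is its number with
these $t$ positions erased. Levels increase along the remaining edges, and there
are $2^{L-t}\le2n/L$ of them.
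\end{proof}

Let $\gamma$ and~$\alpha$ be distinct colors. In a partial coloring, a
\emph{switch of type $(\gamma,\alpha)$} is a vertex of color~$\gamma$ such that no
vertex within distance~$2$ of it has color~$\alpha$. The next lemma is where the
hypothesis $k\ge d+2$ is used.
\begin{lemma}\label{lem:switches}
For every $k\ge3$ there is $\delta>0$ such that the following holds for all
large~$n$. Every $(k-2)$-degenerate graph~$G$ with $n$ vertices and maximum degree
at most~$2k$ has a proper partial $k$-coloring such that:
\begin{itemize}
\item every color class has at most $n/k$ vertices;
\item at most $\delta n$ vertices are uncolored;
\item there is a family of switches, pairwise at distance at least~$3$, with at
least $2\delta n$ members of each type.
\end{itemize}
\end{lemma}
\begin{proof}
Greedily choose at least $n/(2k)^{2k+5}$ pairwise disjoint balls of radius $k+2$
in~$G$. Group as many of them as possible into \emph{blocks} of $k(k-1)$ balls. If
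$\delta$ is small enough in terms of~$k$, there are at least $3\delta n$ blocks.

Index the balls of each block as~$B_{ij}$, where $i,j\in\{1,\dots,k\}$ are distinct,
and add to the block a new clique $x_1,\dots,x_k$. Join $x_j$ to every vertex
of~$B_{ij}$, and make $x_i$ the leader of every vertex of~$B_{ij}$. Discard the
vertices of~$G$ deleted by Lemma~\ref{lem:depth}. Put each new vertex~$x_i$ in
level~$i$, and put the levels given by that lemma above these. We obtain a graph
with $D=o(n)$ levels in which every vertex has at most $k-1$ parents.

Write $k=p_1\cdots p_t$ as a product of primes, and set $c_r=k/(p_1\cdots p_r)$.
Start with a single part containing all undiscarded vertices. In round
$r=1,\dots,t$, apply Lemma~\ref{lem:split} with $p=p_r$ and $c=c_r$ to the graph
induced by each current part. Here $V_0$ is the set of vertices of~$G$ in that
part, and leaders lying outside the part are ignored. After round~$r$, each vertex
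has fewer than $c_r$ parents in its part. So we end with $k$ independent sets, each
containing at most $n/k$ vertices of~$G$; these are the color classes. The rounds
discard at most $\sum_r p_1\cdots p_{r-1}(p_r-1)D=(k-1)D$ vertices. For large~$n$,
therefore, at most $\delta n$ vertices are discarded in total, and at least
$2\delta n$ blocks have no discarded vertex in their balls or their clique.

Consider a ball~$B_{ij}$ of such a block, with center~$q$. We claim that after
round~$r$, the part of~$x_i$ contains a vertex of~$G$ at distance at most~$r$
from~$q$ in~$G$. For $r=0$ take~$q$. Let $v$ be such a vertex after round $r-1$.
Its parents lie in $B_{ij}\cup\{x_j\}$, so none is discarded. If round~$r$ separates
$v$ from~$x_i$, then the new part of~$x_i$ contains at least~$c_r$ parents of~$v$.
One of them belongs to~$G$, unless $c_r=1$ and this part contains~$x_j$. But if
$c_r=1$ then the parts are independent, whereas $x_i$ and~$x_j$ are adjacent. This
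proves the claim.

Hence some vertex~$y$ of~$G$ within distance $t\le k$ of~$q$ has the color
of~$x_i$. All vertices within distance~$2$ of~$y$ in~$G$ lie in~$B_{ij}$, so none
has the color of~$x_j$. Thus $y$ is a switch. The clique $x_1,\dots,x_k$ uses every
color once, so the block provides one switch of each type. Switches from different
balls are at distance at least~$3$.
\end{proof}

\section{Reductions}
We first reduce to the case where $k$ divides the order, and dispose of very small
color classes.
\begin{lemma}\label{lem:divide}
Let $G$ be a graph with $n$ vertices and degeneracy $d<k$. There is a
$d$-degenerate graph~$G'$ with $ks$ vertices, where $s\ge\lfloor n/k\rfloor$, such
that $\Delta(G')\le\Delta(G)$, and $G$ is equitably $k$-colorable if $G'$ is.
\end{lemma}
\begin{proof}
Let $r$ be the remainder of~$n$ modulo~$k$. If $r\le k-d$, delete the last $r$
vertices. They can be put back in order with pairwise distinct colors, since each
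must avoid at most $d+r-1<k$ colors. If $r>k-d$, add a disjoint clique on $k-r<d$
vertices. This clique meets each color class at most once.
\end{proof}

\begin{lemma}\label{lem:two}
A $d$-degenerate graph~$G$ with $2k$ vertices and $\Delta(G)+d\le2k-1$ is equitably
$k$-colorable.
\end{lemma}
\begin{proof}
Otherwise the complement~$\overline G$ has no perfect matching. By Tutte's theorem
there is a set~$T$, of size~$t$ say, such that $\overline G-T$ has at least $t+2$
components. Let $x$ and~$y$ be the orders of a smallest and of a largest one, so
that $x+y\le2k-2t$. Then $G-T$ has maximum degree at least $2k-t-x$ and minimum
degree at least $2k-t-y$. It follows that $\Delta(G)+d\ge2k$, a contradiction.
\end{proof}

We now treat large graphs. The uncolored vertices left by
Lemma~\ref{lem:switches} are pushed forward along the order until they disappear,
and the switches correct the resulting error.
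\begin{lemma}\label{lem:large}
Let $d\ge1$, let $k\ge d+2$, and let $s$ be large in terms of~$k$. Every
$d$-degenerate graph~$G$ with $n=ks$ vertices and $\Delta(G)+d\le2k-1$ is equitably
$k$-colorable.
\end{lemma}
\begin{proof}
Take the partial coloring and the family of switches given by
Lemma~\ref{lem:switches}, and declare these switches \emph{live}. We process the
vertices in order. We maintain that the coloring is proper, that all processed
vertices are colored, and that every live switch of type $(\gamma,\alpha)$ has
color~$\gamma$ and no neighbor of color~$\alpha$.

If the current vertex~$u$ is colored, we do nothing. Suppose that it is not. At most
one neighbor of~$u$ is a live switch. If there is one, call it~$y$ and let
$(\gamma,\alpha)$ be its type. Let $N$ be the set of colored neighbors of~$u$ other
than~$y$.

\textbf{Case 1: some color does not appear on~$N$.} Give this color to~$u$. If $y$
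exists, it ceases to be live, and we recolor it~$\alpha$ if $u$ received~$\gamma$.
The number of uncolored vertices drops by one, one class grows by one, and the other
classes keep their sizes.

\textbf{Case 2: every color appears on~$N$.} Give weight~$2$ to the earlier
neighbors of~$u$ and weight~$1$ to the later ones. The total weight is at most
$\Delta(G)+d\le2k-1$. The weight of a color is the total weight of the vertices
of~$N$ with this color, and it is at least~$1$. If $y$ does not exist, choose a
color of weight~$1$.

If $y$ exists, then $N$ has weight at most $2k-2$, so at least two colors have
weight~$1$. We claim that $\alpha$ is not one of them. Indeed, the later neighbors
of~$u$ are within distance~$2$ of~$y$, so none of them had color~$\alpha$ at the
start. None has received a new color since then, because the only unprocessed
vertices that ever do are switches of the family, and no other such switch is within
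distance~$2$ of~$y$. So $\alpha$ appears on an earlier neighbor of~$u$, which proves
the claim. We can therefore choose a color of weight~$1$ other than $\alpha$
and~$\gamma$.

In both situations the chosen color appears on exactly one neighbor~$u'$ of~$u$,
which is later than~$u$ and is not a live switch. Give this color to~$u$ and
uncolor~$u'$. The class sizes, the number of uncolored vertices and the set of live
switches are unchanged.

At the end all vertices are colored, and Case~1 has occurred at most $\delta n$
times. So the total excess of the classes over~$s$ is at most~$\delta n$, and at
least $\delta n$ switches of each type are live. As long as some class~$\gamma$ has
more than~$s$ vertices, some class~$\alpha$ has fewer, and we recolor with~$\alpha$
a live switch of type $(\gamma,\alpha)$ not yet used. Switches are pairwise
non-adjacent, so the coloring stays proper. After at most $\delta n$ steps it is
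equitable.
\end{proof}

For graphs of arbitrary order, our starting point is a standard observation on
accessible classes~\cite{KiKo08}.
\begin{lemma}\label{lem:stuck}
Let $k>d$ and let $G$ be a $d$-degenerate graph with $ks$ vertices that is not
equitably $k$-colorable. Then $G$ has more than $(k-1)s$ edges, and it has an
independent set~$W$ with $\abs W<s$ and $\abs{N(W)}>(k-d)s$.
\end{lemma}
\begin{proof}
Take the longest initial segment of the order that has a proper $k$-coloring with
classes of size at most~$s$. Fix such a coloring and let $x$ be the next vertex.
Draw an arc from a class~$Y$ to another class~$Y'$ if some vertex of~$Y$ has no
neighbor in~$Y'$. A class is \emph{accessible} if a directed path, possibly of
length zero, leads from it to a class of size less than~$s$. Let $a\ge1$ be the
number of accessible classes.

The vertex~$x$ has a neighbor in every accessible class. Otherwise we could add~$x$
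to such a class and move one vertex along each arc of the corresponding path,
thereby coloring a longer segment. Hence $a\le d$. The other $k-a$ classes have
size~$s$, and each of their vertices has a neighbor in every accessible class. So
$G$ has more than $a(k-a)s\ge(k-1)s$ edges, and any class of size less than~$s$ can
serve as~$W$.
\end{proof}

We also use the following theorem, proved for trees by Chen and Lih~\cite{ChLi94}
and for forests by Chang~\cite{Cha09}. For $p\ge3$, a forest with $n$ vertices is
equitably $p$-colorable if and only if every vertex lies in an independent set of
size $\lfloor n/p\rfloor$. Since any $2s-3$ vertices of a forest contain an
independent set of size $s-1$, it has this consequence.
\begin{corollary}\label{cor:forest}
If $p\ge3$, then a forest with $ps$ vertices and maximum degree at most $(p-2)s+2$
is equitably $p$-colorable.
\end{corollary}

\begin{lemma}\label{lem:twodeg}
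Let $k\ge6$ and $s\ge3$. Every $2$-degenerate graph~$G$ with $ks$ vertices and
maximum degree at most $2k-3$ is equitably $k$-colorable.
\end{lemma}
\begin{proof}
Suppose not, and set $p=\lfloor k/2\rfloor\ge3$. If $k$ is even, let $Z=\varnothing$.
If $k$ is odd, let $Z$ be an independent set of size~$s$ whose degree sum is
maximum. By Theorem~\ref{thm:parts}, the vertices of $G-Z$ can be divided into two
sets $A_1$ and~$A_2$ of size~$ps$ that induce forests. We identify vertex sets with
the subgraphs they induce.

A \emph{hub} of~$A_i$ is a vertex of~$A_i$ with at least $(p-2)s+3$ neighbors
in~$A_i$. By Corollary~\ref{cor:forest}, at least one of the two forests has a hub.
A hub~$u$ of~$A_i$ has at most $2k-6-(p-2)s$ neighbors outside~$A_i$. Moreover
$A_i-u$ has at most $2s-4$ edges, so Lemma~\ref{lem:stuck} gives the following.
\begin{itemize}
\item[$(*)$] If $w\notin A_i$ has at most $(p-3)s+4$ neighbors in $A_i-u$, then
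$A_i-u+w$ is equitably $p$-colorable.
\end{itemize}

\textbf{Case 1: both forests have a hub.} Exchange these two hubs. By~$(*)$, this
yields an equitable $k$-coloring of~$G$ if $2k-6-(p-2)s\le(p-3)s+4$, that is, if
$2k-10\le(2p-5)s$. This inequality holds unless $k=7$ and $s=3$. For these values
the exchange can fail only if one of the hubs, say~$u$, has at least $6$ neighbors
in its own forest and at least $5$ in the other. Then $u$ has degree~$11$ and no
neighbor in~$Z$. By the choice of~$Z$, its three vertices also have degree~$11$.
The independent set $Z+u$ thus meets $44$ edges, while $G$ has at most~$42$.

\textbf{Case 2: $A_1$ has a hub~$u$ and $A_2$ has none.} By
Corollary~\ref{cor:forest}, the graph $B=A_2\cup Z$ has an equitable
$(k-p)$-coloring. Suppose that $f$ of its classes contain no neighbor of~$u$, and
that $g$ of them contain exactly one. Then $2(k-p)-2f-g\le2k-6-(p-2)s$, and hence
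\[
2f+g\ge(p-2)(s-2)+2\ge s.
\]
Let $H$ consist of these $f$ classes and these $g$ neighbors, so that
$\abs H=fs+g\ge s$. Every $w\in H$ can be replaced by~$u$ in its class. By~$(*)$,
therefore, every $w\in H$ has at least $(p-3)s+5$ neighbors in $A_1-u$. Counting
the edges of the $2$-degenerate graph $A_1\cup H$, we find
\[
\abs H\bigl((p-3)s+5\bigr)+g+(p-2)s+3\le2\bigl(ps+\abs H\bigr)-3,
\]
that is,
\[
\abs H\bigl((p-3)s+3\bigr)+g\le(p+2)s-6.
\]
If $p\ge4$ this is false, because $\abs H\ge s$ and $(p-3)s+3\ge3p-6\ge p+2$. If
$p=3$ it reads $3fs+4g\le5s-6$, which excludes $f\ge2$. If $f=1$, then $g\ge s-2$,
which forces $s\le1$. If $f=0$, then $s\le g\le k-p\le4$, whereas $4s\le5s-6$
forces $s\ge6$. Each case is thus contradictory.
\end{proof}

In the last lemma we remove color classes greedily, and show that in a
counterexample they would carry too many edges.
\begin{lemma}\label{lem:extract}
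Let $d\ge1$ and $k\ge6d+1$. Every $d$-degenerate graph~$G$ with $ks$ vertices and
maximum degree at most $(k-3d)s+2d$ is equitably $k$-colorable.
\end{lemma}
\begin{proof}
Suppose not, so that $s\ge2$. Set $M=k-d-1\ge5d$ and $G_M=G$. For $i=M,\dots,0$,
the graph~$G_i$ will have $(i+d+1)s$ vertices, and hence an independent set of
size~$s$. Choose one whose degree sum~$\omega_i$ in~$G_i$ is maximum, and delete it
to obtain~$G_{i-1}$. This removes exactly $\omega_i$ edges. No~$G_i$ with $i\ge0$ is
equitably $(i+d+1)$-colorable.

Call an independent set~$J$ of~$G_i$ \emph{blocked} if $\abs J<s$ and no independent
set of~$G_i$ of size~$s$ contains~$J$. If $J$ is blocked and $\abs J=t$, then at
most $(d+1)(s-t-1)$ vertices of~$G_i$ lie outside $J\cup N(J)$. So in~$G_i$ we have
\begin{equation}\label{eq:blocked}
\abs{N(J)}\ge is+(t+1)d+1.
\end{equation}

We claim that $\omega_i\ge is/2$ if no single vertex is blocked in~$G_i$.
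Lemma~\ref{lem:stuck} gives an independent set~$W$ of~$G_i$ with $\abs W<s$ and more
than $is$ neighbors. If $W$ is not blocked, the claim follows. Otherwise let $J$ be
a minimal blocked subset of~$W$, so that $\abs J\ge2$. Removing a vertex of least
degree from~$J$ leaves a set that is not blocked. Its degree sum is at least half
that of~$J$, so the claim follows from~\eqref{eq:blocked}.

If no~$G_i$ has a blocked vertex, then $G$ has at least $M(M+1)s/4$ edges. This is
more than $dks$, because
\begin{equation}\label{eq:count}
M(M+1)-4dk=(M-4d)(M+1)-4d^2>0.
\end{equation}
So there is a largest index~$j$ such that $G_j$ has a blocked vertex~$v$.
By~\eqref{eq:blocked}, the degree of~$v$ in~$G_j$ is at least $js+2d+1$. The bound
on the maximum degree then gives $j\le k-3d-1=M-2d$. For $i>j$ the vertex~$v$ is not
blocked in~$G_i$, so $\omega_i\ge js$. Counting also the edges at~$v$ in~$G_j$, we
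obtain
\[
dk\ge\frac{\abs{E(G)}}{s}\ge\sum_{i=j}^{M}\max\{j,i/2\}.
\]
If $2j\le M$, the terms with $j\le i\le2j$ add up to
$j(j+1)\ge\sum_{i=0}^{2j}i/2$. The whole sum is then at least $M(M+1)/4$, contrary
to~\eqref{eq:count}. If $2j>M$, the sum is
\[
j(M+1-j)\ge(M-2d)(2d+1)=dk+(d+1)M-5d^2-3d>dk,
\]
which is again a contradiction.
\end{proof}

It only remains to assemble these lemmas.
\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Lemma~\ref{lem:divide} we may assume that $n=ks$. Part~(b) is then
Lemma~\ref{lem:extract}. For part~(a), successively remove $k-3d$ independent sets
of size~$s$, which is possible because $G$ is $(d+1)$-colorable. By
Theorem~\ref{thm:parts}, the remaining vertices can be divided into $d$ induced
forests with $3s$ vertices each. Each of them is equitably $3$-colorable by
Corollary~\ref{cor:forest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
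By Lemma~\ref{lem:divide} we may assume that $G$ has $ks$ vertices. Case~(i) is then
Lemma~\ref{lem:large}. In the other two cases there is nothing to prove if $s\le1$,
and Lemma~\ref{lem:two} applies if $s=2$. So let $s\ge3$. Case~(ii) is
Lemma~\ref{lem:twodeg}. Case~(iii) follows from Lemma~\ref{lem:extract}, since
$\Delta\le2k-d-1\le3k-7d\le(k-3d)s+2d$.
\end{proof}

\end{document}
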